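\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{Haantjes Torsion and Orthogonal Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53B20, 53A45, 53C35, 58A30}

\begin{abstract}
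A Riemannian metric has orthogonal coordinates exactly when it has a self-adjoint Haantjes operator with simple spectrum. We attach to an operator a curvature torsion, built in the same way as the higher Nijenhuis torsions. In dimension $n\geq 8$ and for generic curvature, we prove that its vanishing forces the Haantjes torsion to vanish. The classical algebraic condition on the Weyl tensor is then the only obstruction to diagonalizing the metric.

We also settle two questions of Gauduchon and Moroianu. A locally symmetric space has orthogonal coordinates if and only if it is locally a product of spaces of constant curvature. A Riemannian product may have orthogonal coordinates although one of its factors has none.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of coordinates in which a metric is diagonal goes back to Lam\'e and Darboux \cite{Dar}. Such \emph{orthogonal coordinates} exist near every point of a surface. They also exist in dimension three, a classical fact for analytic metrics which DeTurck and Yang \cite{DY} proved for smooth ones. From dimension four onwards the problem is overdetermined.

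Nijenhuis \cite{Nij} and Haantjes \cite{Haa} solved the corresponding problem for an operator field by means of the torsions named after them. More recently, Kosmann-Schwarzbach \cite{KS} and Tempesta and Tondo \cite{TT} placed these torsions in an infinite sequence. The main theorem of \cite{TT} derives the integrability of all sums of generalized eigen-distributions, and hence a block-diagonal form, from the vanishing of any member of the sequence. The underlying idea is to act on a tensor with a polynomial in the operator, chosen so as to erase the components that do not obstruct integrability. In this paper a polynomial of the same kind, applied to the curvature tensor, restates condition \eqref{eq:DY} below.

The known obstruction to orthogonal coordinates is the following. In the orthonormal frame tangent to the coordinate lines,
\begin{equation}\label{eq:DY}
R_{ijkl}=0\qquad\text{whenever $i,j,k,l$ are pairwise distinct.}
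\end{equation}
This condition was discussed in \cite{DY} and by Tod \cite{Tod}. Gauduchon and Moroianu \cite{GM} proved that $\CC P^m$ and $\mathbb{H}P^m$, $m\geq2$, have no orthogonal coordinates. Bolsinov, Dullin, Matveev and Nikolayevsky \cite{BDMN} extended this to all symmetric spaces of rank one and non-constant curvature, and Johnson \cite{Joh} studied K\"ahler surfaces. The following questions are among those left open in \cite{GM}.
\begin{itemize}
\item[(Q1)] Must a locally symmetric space with orthogonal coordinates be locally a product of space forms?
\item[(Q2)] Do the factors of a Riemannian product inherit the existence of orthogonal coordinates?
\item[(Q3)] Does the curvature give any obstruction other than \eqref{eq:DY}?
\end{itemize}

We have three goals. The first is to answer (Q1). Theorem \ref{th:sym} gives a positive answer in every rank, with reducible spaces and flat factors included. The proof does not use Cartan's classification. As a consequence, we determine the symmetric spaces whose geodesic flow admits an orthogonal separation of variables.

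The second goal is to answer (Q2). Theorem \ref{th:prod} shows that the answer is negative: for each $n\geq8$ there is an $n$-manifold $M_1$ without orthogonal coordinates such that $M_1\times\RR$ has them.

The third goal concerns (Q3) and leads to our main result, Theorem \ref{th:main}. We express \eqref{eq:DY} as the vanishing of a \emph{curvature torsion} of an operator. When this torsion vanishes, the second Bianchi identity becomes a homogeneous linear system for the Haantjes torsion. For $n\geq8$ and generic curvature, the system has only the zero solution, and the integrability theorem then produces the coordinates. Thus a pointwise algebraic condition on the Weyl tensor is necessary \emph{and sufficient} for the metric to be diagonalizable. We know of no earlier sufficiency result for \eqref{eq:DY}.

This last answer is a generic one. We show that the genericity hypothesis cannot be dropped, and we do not treat (Q3) in dimensions $n\leq7$.

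\section{Preliminaries on Haantjes operators and diagonal metrics}

Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n$, and all statements are local. An \emph{operator} is a smooth $(1,1)$ tensor field. For a Euclidean space $V$ we identify $V^*$ with $V$, and $\Lambda^2V$ with $\so(V)$ through
\[
(x\wedge y)v=\langle x,v\rangle y-\langle y,v\rangle x .
\]
The curvature $R$ is a symmetric endomorphism of $\Lambda^2V$, equal to the identity on the unit sphere, and $R(x,y,z,w)=\langle R(x\wedge y),z\wedge w\rangle$. In an orthonormal basis $(e_i)$ we write, for distinct indices,
\[
K_{ij}=R_{ijij},\qquad r^i_{jk}=r^i_{kj}=R_{ijik}.
\]

\begin{definition}\cite{KS,TT}
The generalized Nijenhuis torsions of an operator $A$ are given by $\tau^{(0)}_A(X,Y)=[X,Y]$ and
\begin{align*}
\tau^{(m)}_A(X,Y)={}&A^2\tau^{(m-1)}_A(X,Y)+\tau^{(m-1)}_A(AX,AY)\\
&-A\tau^{(m-1)}_A(AX,Y)-A\tau^{(m-1)}_A(X,AY).
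\end{align*}
The Haantjes torsion is $\mathcal H_A=\tau^{(2)}_A$.
\end{definition}

If $A_0$ denotes the action of $A$ on the value and $A_1,A_2$ its actions on the two arguments, each step of the recursion applies the polynomial $(A_0-A_1)(A_0-A_2)$.

\begin{theorem}\label{th:TT}\cite{Haa,TT}
Let $A$ have real eigenvalues, with constant multiplicities and Riesz indices.
\begin{itemize}
\item[i)] If $AX=\mu X$, $AY=\nu Y$ and $m\geq2$, then $\tau^{(m)}_A(X,Y)=(A-\mu)^m(A-\nu)^m[X,Y]$.
\item[ii)] If $\tau^{(m)}_A=0$ for some $m\geq1$, then every point has a chart in which each generalized eigen-distribution of $A$ is spanned by coordinate fields.
\end{itemize}
\end{theorem}

For an orthonormal frame $(e_i)$ we put $\Gamma_{t,is}=\langle\nabla_{e_t}e_i,e_s\rangle=-\Gamma_{t,si}$. Coordinates are \emph{orthogonal} if $g=\sum_i h_i^2(\rd x^i)^2$.

\begin{proposition}\label{pr:H}
Let $A$ be a self-adjoint operator with simple spectrum, and $(e_i)$ an orthonormal eigenframe. The following conditions are equivalent:
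\begin{itemize}
\item[1)] $\mathcal H_A=0$;
\item[2)] $\Gamma_{t,is}=0$ for all distinct $t,i,s$;
\item[3)] near each point there are orthogonal coordinates with $\partial_i$ proportional to $e_i$.
\end{itemize}
Every orthogonal coordinate system arises in this way.
\end{proposition}

\begin{proof}
By Theorem \ref{th:TT}\,i), condition 1) says that $\langle[e_i,e_j],e_k\rangle=0$ for distinct $i,j,k$. This is equivalent to 2) by the Koszul formula, and it clearly follows from 3). Theorem \ref{th:TT}\,ii) gives $1)\Rightarrow3)$. Given orthogonal coordinates, take $A\partial_i=i\,\partial_i$.
\end{proof}

We recall the classical formulas for a diagonal metric \cite{Eis,GM}. Put $e_i=h_i^{-1}\partial_i$ and $\gamma_{ij}=e_j(\log h_i)$. Then \eqref{eq:DY} holds and, for distinct indices,
\begin{equation}\label{eq:lame}
\nabla_{e_i}e_j=\gamma_{ij}e_i,\qquad r^i_{jk}=-e_k(\gamma_{ij})-\gamma_{ik}(\gamma_{ij}-\gamma_{kj}).
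\end{equation}

\begin{remark}\label{rm:count}
We shall twice use the following standard count \cite{BCR}. Let $(E_y)_{y\in Y}$ be a semi-algebraic family of linear subspaces of a real vector space $E$. If $\operatorname{codim}E_y>\dim Y$ for every $y$, then $\bigcup_yE_y$ lies in a proper algebraic subset of $E$.
\end{remark}

\section{The curvature torsion}

\subsection{Definition and adapted frames}
Let $A_1,\dots,A_4$ denote the actions of an operator $A$ on the four arguments of $R$. They commute.

\begin{definition}
The curvature torsion of $A$ is the tensor
\[
\mathcal R_A=\prod_{1\leq a<b\leq4}(A_a-A_b)\,R .
\]
An orthonormal basis is \emph{adapted} to an algebraic curvature tensor if \eqref{eq:DY} holds in it.
\end{definition}

Like the torsions $\tau^{(m)}_A$, the tensor $\mathcal R_A$ is computed without solving an eigenvalue problem. Unlike them, it contains no derivative of $A$.

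\begin{proposition}\label{pr:RA}
Let $A$ be self-adjoint with simple spectrum. Then $\mathcal R_A=0$ if and only if an orthonormal eigenframe of $A$ is adapted. In particular, $\mathcal H_A=0$ implies $\mathcal R_A=0$.
\end{proposition}

\begin{proof}
In the eigenframe, $(\mathcal R_A)_{ijkl}$ is $R_{ijkl}$ multiplied by the Vandermonde product of the four corresponding eigenvalues. The last assertion follows from Proposition \ref{pr:H} and \eqref{eq:DY}.
\end{proof}

Let $\mathcal U$ be the vector space of algebraic curvature tensors on $\RR^n$ to which the standard basis is adapted. The numbers $K_{ij}$ and $r^i_{jk}$ are linear coordinates on $\mathcal U$. Every element of $\mathcal U$ is the curvature of a diagonal metric at a point. Indeed, the choice $h_i=1-\frac12\sum_{j,k\neq i}a^i_{jk}x^jx^k$, with $a^i_{jk}=a^i_{kj}$, gives $r^i_{jk}=a^i_{jk}$ and $K_{ij}=a^i_{jj}+a^j_{ii}$ at the origin.

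\subsection{Special planes}

\begin{definition}
A plane $\Pi$ is \emph{special} for $R$ if $R(x,y,z,w)=0$ for all $x,y\in\Pi$ and $z,w\in\Pi^\perp$.
\end{definition}

Any two vectors of an adapted basis span a special plane.

\begin{lemma}\label{lm:plane}
Let $x,y$ be an orthonormal basis of a special plane $\Pi$. Put $X=R(x\wedge y)$ and $K=R(x,y,x,y)$. Then $X$ has rank at most four, and:
\begin{itemize}
\item[i)] if $X$ has rank two, then $\operatorname{Im}X\cap\Pi\neq0$;
\item[ii)] if $X$ has rank four, then $\Pi\subset\operatorname{Im}X$. Moreover, if $X=\alpha\pi_1+\beta\pi_2$, where $\pi_1,\pi_2$ are unit bivectors of orthogonal planes and $\alpha\geq\beta>0$, then $|K|\leq\alpha-\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $X=K\,x\wedge y+x\wedge a+y\wedge b$ with $a,b\in\Pi^\perp$, so $\operatorname{Im}X\subset\spn(x,y,a,b)$. Suppose that $X$ has rank two and $\operatorname{Im}X\cap\Pi=0$. Then $\Pi^\perp$ projects onto $\operatorname{Im}X$, so the $2$-form $X$ does not vanish on $\Pi^\perp$, a contradiction. If the rank is four, the inclusion above is an equality. Computing $|X|^2$ and $X\wedge X$, we find
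\[
\alpha^2+\beta^2=K^2+|a|^2+|b|^2,\qquad 2\alpha\beta=2|a\wedge b|\leq|a|^2+|b|^2 .
\]
Hence $K^2\leq(\alpha-\beta)^2$.
\end{proof}

\begin{lemma}\label{lm:split}
Let $R=R_1+R'$ be the sum of curvature tensors on the orthogonal summands of $V=V_1\oplus V'$. Assume that $R_1(x\wedge\cdot)\neq0$ for all nonzero $x\in V_1$. Assume also that
\begin{equation}\label{eq:S}
\operatorname{Im}R_1(x\wedge y)\cap\spn(x,y)=0\quad\text{whenever $R_1(x\wedge y)$ has rank two.}
\end{equation}
Then each vector of an adapted basis lies in $V_1$ or in $V'$.
\end{lemma}

\begin{proof}
Let $x_i$ be the projection of $e_i$ to $V_1$, and suppose that $x_i\neq0$. Since the $x_j$ span $V_1$, there is $j$ with $X_1=R_1(x_i\wedge x_j)\neq0$. Write $X=R(e_i\wedge e_j)=X_1+X'$, and note that $\operatorname{Im}X=\operatorname{Im}X_1\oplus\operatorname{Im}X'$.

Suppose that $X_1$ has rank two. If $X'=0$, Lemma \ref{lm:plane}\,i) gives a nonzero vector in $\operatorname{Im}X_1\cap\spn(e_i,e_j)$. It lies in $V_1$, and therefore in $\spn(x_i,x_j)$. If $X'\neq0$, Lemma \ref{lm:plane}\,ii) gives $x_i\in\operatorname{Im}X_1$. Both cases contradict \eqref{eq:S}. So $X_1$ has rank four, $X'=0$, and $e_i\in\operatorname{Im}X\subset V_1$.
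\end{proof}

\subsection{The Bianchi identity as an equation for the Haantjes torsion}
Fix an adapted basis. For a pair of indices $P=\{j,u\}$ we write $r^i_P=r^i_{ju}$. Consider unknowns $\Gamma_{t,is}=-\Gamma_{t,si}$, with $t,i,s$ distinct. For $i,t,s\notin P$ put
\[
C_P(i;t,s)=\Gamma_{t,is}\,(r^s_P-r^i_P)-\Gamma_{s,it}\,(r^t_P-r^i_P).
\]

\begin{definition}\label{df:B}
The \emph{Bianchi system} of an adapted basis consists of the linear equations
\begin{equation}\label{eq:B}
E(ij|klm):\qquad\sum_{(t,s,u)}\big(C_{ju}(i;t,s)-C_{iu}(j;t,s)\big)=0 .
\end{equation}
Here $i,j,k,l,m$ are distinct and $(t,s,u)$ runs over the cyclic permutations of $(k,l,m)$. The basis is \emph{non-degenerate} if the system has only the zero solution.
\end{definition}

\begin{proposition}\label{pr:B}
Let $A$ be a self-adjoint operator with simple spectrum such that $\mathcal R_A=0$. Then the coefficients $\Gamma_{t,is}$ of its orthonormal eigenframe satisfy \eqref{eq:B}. If this frame is non-degenerate at every point, then $\mathcal H_A=0$.
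\end{proposition}

\begin{proof}
Let $\delta$ be a skew matrix. Under the variation $e_i\mapsto e_i+\varepsilon\sum_s\delta_{is}e_s$ of an adapted basis, the derivative of $R_{ijkl}$, for distinct indices, is
\begin{equation}\label{eq:ell}
\begin{split}
\ell(\delta)_{ijkl}={}&\delta_{ik}(r^k_{jl}-r^i_{jl})-\delta_{il}(r^l_{jk}-r^i_{jk})\\
&-\delta_{jk}(r^k_{il}-r^j_{il})+\delta_{jl}(r^l_{ik}-r^j_{ik})
\end{split}
\end{equation}
(see Appendix \ref{ap:ell}). By Proposition \ref{pr:RA}, the function $R_{ijkl}$ vanishes identically. Hence $(\nabla_{e_m}R)_{ijkl}=-\ell(\Gamma_m)_{ijkl}$, where $\Gamma_m$ is the matrix $(\Gamma_{m,is})$. The second Bianchi identity becomes
\begin{equation}\label{eq:B2}
\ell(\Gamma_m)_{ijkl}+\ell(\Gamma_k)_{ijlm}+\ell(\Gamma_l)_{ijmk}=0 .
\end{equation}
Grouping the twelve terms according to the lower pair of indices of $r$, we obtain \eqref{eq:B}. The last assertion follows from Proposition \ref{pr:H}.
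\end{proof}

\section{Locally symmetric spaces}

We use the following standard facts \cite{Hel,Bes}. The tangent space of a locally symmetric space is the orthogonal sum of a flat factor and of irreducible non-flat factors. On an irreducible factor $\pp$, the values of the curvature span the holonomy algebra $\kk\subset\so(\pp)$. This algebra acts irreducibly and annihilates the curvature. After rescaling, and after changing the sign of the curvature if necessary, $\mathfrak g=\kk\oplus\pp$ is a compact semisimple Lie algebra, the scalar product is minus its Killing form, and
\begin{equation}\label{eq:sym}
R(x\wedge y)=\ad[x,y]|_{\pp},\qquad R(x,y,x,y)=|[x,y]|^2,\qquad \operatorname{Ric}=\tfrac12g .
\end{equation}

\subsection{Adapted frames}
Lemma \ref{lm:plane} shows that an adapted basis provides elements of small rank in $\kk$. The next two lemmas describe such algebras. The first is classical. Both are proved in Appendix \ref{ap:lie}.

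\begin{lemma}\label{lm:rk2}
An irreducible subalgebra $\kk\subset\so(\pp)$ containing an element of rank two is either $\so(\pp)$ or the unitary algebra of an orthogonal complex structure.
\end{lemma}

\begin{lemma}\label{lm:rk4}
Let $\kk\subset\so(\pp)$ be irreducible, with no element of rank two. Suppose that $X=\alpha\pi_1+\beta\pi_2\in\kk$, where $\pi_1,\pi_2$ are unit bivectors of orthogonal planes and $\alpha>\beta>0$. Then $\alpha=2\beta$ and
\[
-\tr_{\pp}X^2-\tr_{\kk}(\ad X)^2\geq2\beta^2\dim\pp .
\]
\end{lemma}

\begin{proposition}\label{pr:sym}
Let $(e_i)$ be an adapted basis at a point of a locally symmetric space, and let $\pp$ be an irreducible factor of non-constant curvature. Then $\pp$ is a complex space form of complex dimension two. It is spanned by four of the $e_i$, and any two of them satisfy $\langle Je_i,e_j\rangle^2=1/3$.
\end{proposition}

\begin{proof}
Suppose first that $\kk$ has no element of rank two. By Lemma \ref{lm:split}, $\pp$ is spanned by $d=\dim\pp$ of the $e_i$, and they form an adapted basis of $\pp$. Normalize as in \eqref{eq:sym}. If $X=[e_i,e_j]\neq0$, then $X$ has rank four on $\pp$, and Lemma \ref{lm:plane} gives
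\[
0<K_{ij}=|X|^2\leq\alpha-\beta .
\]
Lemma \ref{lm:rk4} now yields $K_{ij}\leq\beta$ and $K_{ij}=|X|^2\geq2d\beta^2\geq2dK_{ij}^2$. Thus $K_{ij}\leq1/(2d)$ for all $i\neq j$, and
\[
\frac12=\operatorname{Ric}(e_i,e_i)=\sum_{j\neq i}K_{ij}\leq\frac{d-1}{2d},
\]
which is absurd.

So Lemma \ref{lm:rk2} applies. The case $\kk=\so(\pp)$ means constant curvature. Hence $\kk=\mathfrak u(m)$ with $m\geq2$, and $\pp$ has constant holomorphic sectional curvature $4\kappa\neq0$:
\begin{equation}\label{eq:CP}
R(x\wedge y)=\kappa\big(x\wedge y+Jx\wedge Jy+2\langle Jx,y\rangle J\big).
\end{equation}
Every plane has an orthonormal basis of the form
\[
x=\cos\varphi\,u_1+\sin\varphi\,u_2,\qquad y=\cos\varphi\,Ju_1-\sin\varphi\,Ju_2,
\]
where $(u_a)$ is a unitary basis and $c=\langle Jx,y\rangle=\cos2\varphi\geq0$. Then
\begin{equation}\label{eq:CP2}
\kappa^{-1}R(x\wedge y)=(3c+1)\,u_1\wedge Ju_1+(3c-1)\,u_2\wedge Ju_2+2c\sum_{a\geq3}u_a\wedge Ju_a .
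\end{equation}
The rank is two only if $m=2$ and $c=1/3$. In that case the image is $\spn(u_1,Ju_1)$, which meets $\spn(x,y)$ trivially because $\sin\varphi\neq0$. So \eqref{eq:S} holds, and $\pp$ is again spanned by some of the $e_i$. For these vectors put $c_{ij}=\langle Je_i,e_j\rangle$, so that $\sum_jc_{ij}^2=1$.

The rank of $R(e_i\wedge e_j)$ is at most four. If $m\geq4$, formula \eqref{eq:CP2} then forces all $c_{ij}$ to vanish. If $m=3$, it forces $|c_{ij}|\in\{0,1/3\}$, whence $\sum_jc_{ij}^2\leq5/9$. Therefore $m=2$. For $c=|c_{ij}|\neq1/3$, Lemma \ref{lm:plane}\,ii) gives
\[
1+3c^2\leq(3c+1)-|3c-1|\leq2 .
\]
So $c_{ij}^2\leq1/3$ in all cases. The sum $\sum_jc_{ij}^2=1$ has three terms, and each of them must equal $1/3$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th:sym}
A Riemannian locally symmetric space has orthogonal coordinates on some nonempty open set if and only if it is locally isometric to a product of spaces of constant curvature.
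\end{theorem}

\begin{proof}
Space forms are conformally flat, so their products have orthogonal coordinates. Conversely, suppose that orthogonal coordinates exist and that some irreducible factor has non-constant curvature. By Proposition \ref{pr:sym} and continuity, its parallel distribution is locally spanned by four fixed coordinate fields. A leaf is therefore a complex space form of complex dimension two with orthogonal coordinates, and the functions $c_{ij}=\pm1/\sqrt3$ are constant on it. We exclude this by a variant of the argument used in \cite{GM} for $\CC P^2$.

Let $i,j,k$ be distinct. From $e_i(c_{jk})=0$, $\nabla J=0$ and \eqref{eq:lame} we obtain $\gamma_{ij}c_{ik}=\gamma_{ik}c_{ij}$. Hence $\gamma_{ij}=t_ic_{ij}$ for some functions $t_i$. By \eqref{eq:CP}, $r^i_{jk}=3\kappa c_{ij}c_{ik}$. The second formula in \eqref{eq:lame} becomes
\begin{equation}\label{eq:t}
3\kappa=-\frac{e_k(t_i)}{c_{ik}}-t_i^2+t_it_k\,\frac{c_{kj}}{c_{ij}} .
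\end{equation}
Let $l$ be the fourth index. Since $\langle Je_i,Je_k\rangle=0$, we have $c_{kj}/c_{ij}=-c_{kl}/c_{il}\neq0$. Comparing \eqref{eq:t} with the same equation for $l$, we get $t_it_k=0$ for all $i\neq k$. So some $t_i$ vanishes on a nonempty open set, where \eqref{eq:t} gives $\kappa=0$. This is a contradiction.
\end{proof}

\begin{corollary}
The Hamilton--Jacobi equation for the geodesics of a locally symmetric space separates in some local orthogonal coordinates if and only if the space is locally a product of spaces of constant curvature.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{th:sym}. For sufficiency, use polar coordinates on each factor.
\end{proof}

\section{Riemannian products}

Lemma \ref{lm:split} gives a condition under which a factor inherits orthogonal coordinates. We now show that some condition is needed.

\subsection{Curvature tensors attached to a simplex}
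Let $N=n+1\geq9$. In $\RR^N$ put $\xi=\sum_ae_a$, $V=\xi^\perp$ and $\bar e_a=e_a-\xi/N$. For each triple $T=\{a<b<c\}$ put $\omega_T=(e_b-e_a)\wedge(e_c-e_a)$. A family of numbers $t=(t_T)$ defines a curvature tensor on $V$,
\[
R_t=\sum_Tt_T\,\omega_T\otimes\omega_T .
\]
We denote by $\Pi_T$ the plane of $\omega_T$, and we put $\Pi_{ab}=\spn(\bar e_a,\bar e_b)$.

\begin{lemma}\label{lm:simplex}
For $t$ outside a proper algebraic set, every special plane of $R_t$ in $V$ is one of the planes $\Pi_T$, $\Pi_{ab}$.
\end{lemma}

\begin{proof}
Let $\Pi=\spn(x,y)\subset V$ be a plane. The points $p_a=(x_a,y_a)\in\RR^2$ have their centroid at the origin and are not all collinear. Divide the indices into \emph{clusters}, according to the value of $p_a$. Let $s\geq3$ be the number of clusters away from the origin. Put $d_C=|C|-1$ for these clusters, and $d_C=|C|$ for the cluster at the origin, if there is one. Then $\sum_Cd_C=N-s$. The planes with given clusters, and a given cluster at the origin, lie in a space of dimension $s-1$. They form a family of dimension at most $2(s-3)$.

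The number $\langle\omega_T,x\wedge y\rangle$ is nonzero exactly when the three points indexed by $T$ are not collinear. So the linear condition on $t$ that $\Pi$ be special has rank $\binom{N-3}{2}-\dim\mathcal N$, where
\[
\mathcal N=\{\eta\in\Lambda^2(V\cap\Pi^\perp):\ \langle\eta,\omega_T\rangle=0\text{ for all non-collinear }T\}.
\]
We claim that $\dim\mathcal N\leq\sum_C\binom{d_C}{2}$.

For a skew matrix $\eta$ put $\eta[abc]=\eta_{ab}+\eta_{bc}+\eta_{ca}=\langle\eta,\omega_{\{a,b,c\}}\rangle$, the last equality holding for $a<b<c$. We have the identity
\begin{equation}\label{eq:coc}
\eta[bcd]-\eta[acd]+\eta[abd]-\eta[abc]=0,
\end{equation}
and all the $\eta[abc]$ vanish only if $\eta\in\xi\wedge\RR^N$.

Let $\eta\in\mathcal N$. Then $\eta[abc]=0$ whenever $a,b,c$ lie in three different clusters: if the points are collinear, apply \eqref{eq:coc} with $p_d$ off their line. Now let $a,a'$ lie in one cluster and $b$ outside it. By \eqref{eq:coc}, the number $\eta[aa'b]$ does not change when $b$ is moved to a third cluster, so it is independent of $b$. Call it $\eta'_{aa'}$, and put $\eta'_{ab}=0$ for indices in different clusters. Then $\eta'[abc]=\eta[abc]$ for triples meeting at least two clusters, and for all triples by \eqref{eq:coc}. Thus $\eta'=\eta+\xi\wedge\phi$ for some $\phi$, and the linear map $\eta\mapsto\eta'$ is injective.

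For $v\in\Pi$ we have $\eta'v=-\langle\phi,v\rangle\xi$. On the other hand $\langle\eta'v,\xi\rangle=0$, because $\eta'$ is skew and block-diagonal and $v$ is constant on clusters. So $\eta'v=0$. Therefore the block of $\eta'$ on any cluster $C$ away from the origin annihilates $\sum_{a\in C}e_a$. This proves the claim.

If $s>3$, the rank is at least
\[
\binom{N-3}{2}-\binom{N-s}{2}=\tfrac12(s-3)(2N-s-4)>2(s-3),
\]
since $s\leq N$ and $N\geq9$. If $s=3$, the rank is positive unless at most one $d_C$ is positive, in which case $\Pi$ is some $\Pi_T$ or $\Pi_{ab}$. Remark \ref{rm:count} completes the proof.
\end{proof}

\begin{lemma}\label{lm:noframe}
For $t$ as in Lemma \ref{lm:simplex}, no orthonormal basis of $V$ is adapted to $R_t$.
\end{lemma}

\begin{proof}
Suppose that $f_1,\dots,f_n$ is adapted. Each plane $\spn(f_i,f_j)$ is a $\Pi_T$ or a $\Pi_{ab}$. So the coordinates of $f_i$ are constant outside a smallest set $S_i$ of indices, with $1\leq|S_i|\leq3$.

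If $|S_i|=3$, then $f_i$ lies in only one of these planes, which is impossible. If $|S_i|=1$, then $f_i$ is proportional to some $\bar e_a$. This occurs for at most one $i$, since no two of the $\bar e_a$ are orthogonal. At most two of the $f_i$ have $S_i=\{a,b\}$, since such vectors lie in $\Pi_{ab}$. Hence there are $i,j$ for which $S_i,S_j$ are different pairs. Their plane must be a $\Pi_T$. Then $f_i,f_j$ are proportional to $e_a-e_b$ and $e_a-e_c$, where $T=\{a,b,c\}$, and they are not orthogonal.
\end{proof}

\subsection{A factor without orthogonal coordinates}
We realize $R_t$ by a metric of the classical Egorov type, that is, one whose diagonal coefficients are the partial derivatives of a single function.

\begin{theorem}\label{th:prod}
For every $n\geq8$ there is a real-analytic Riemannian $n$-manifold $M_1$ with no orthogonal coordinates on any nonempty open set, such that $M_1\times\RR$ has orthogonal coordinates near every point.
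\end{theorem}

\begin{proof}
Take $t$ as in Lemma \ref{lm:simplex}. Near $0\in\RR^N$ define
\[
\psi=\sum_{T=\{a<b<c\}}t_T\,(x^a-x^b)^2(x^b-x^c),\qquad g=\sum_a(1+\partial_a\psi)(\rd x^a)^2 .
\]
The field $\xi=\sum_a\partial_a$ satisfies $\xi(\psi)=0$, so it is a Killing field. It is also the gradient of $\Phi=\sum_ax^a+\psi$. Hence it is parallel, and near the origin $g$ is the product of $M_1=\{\Phi=0\}$ and an interval. Using translations along $\RR$, we obtain orthogonal coordinates near every point of $M_1\times\RR$.

The first derivatives of $g$ vanish at $0$, so the curvature there is linear in $t$. Suppose that $t_T=1$ for one triple and that the other coefficients vanish. Then the curvature at $0$ is supported on $\spn(e_a,e_b,e_c)$ and annihilates $e_a+e_b+e_c$. It is therefore a multiple of $\omega_T\otimes\omega_T$. By \eqref{eq:lame}, $r^a_{bc}=-\frac12\partial_a\partial_b\partial_c\psi=-1$, so the multiple is $1$.

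Thus the curvature of $M_1$ at $0$ is $R_t$, which has no adapted basis by Lemma \ref{lm:noframe}. Since $O(n)$ is compact, the same is true at all nearby points. After shrinking $M_1$, condition \eqref{eq:DY} excludes orthogonal coordinates everywhere.
\end{proof}

\section{A curvature version of the Haantjes theorem}

\subsection{Regular curvature tensors}

\begin{definition}
An algebraic curvature tensor is \emph{regular} if it has an adapted basis which is non-degenerate and unique up to order and signs.
\end{definition}

Adding to $R$ the Kulkarni--Nomizu product of $g$ with a symmetric form changes neither the components in \eqref{eq:DY} nor the differences $r^s_P-r^i_P$. So adapted bases and regularity depend only on the Weyl tensor. We now show that regularity is generic in $\mathcal U$.

\begin{lemma}\label{lm:unique}
Let $n\geq8$. For $R\in\mathcal U$ outside a proper algebraic subset, the standard basis is the only adapted basis, up to order and signs.
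\end{lemma}

\begin{proof}
Let $\Pi=\spn(x,y)$ be a plane. Let $I$ be the set of $i$ with $(x_i,y_i)\neq(0,0)$, and put $s=|I|$. For any symmetric form $B$, the Kulkarni--Nomizu product of $e_i\otimes e_i$ and $B$ belongs to $\mathcal U$. Its value on $(x,y,z,w)$ is
\[
z_iB(v,w)-w_iB(v,z),\qquad v=x_iy-y_ix .
\]
If $i\in I$, then $v\neq0$, and $B(v,\cdot)$ is an arbitrary covector. So the restrictions to $\Pi^\perp$ of the forms $R(x,y,\cdot,\cdot)$, $R\in\mathcal U$, include all $2$-forms on $\Pi^\perp$ that vanish on $\spn(e_k:k\notin I)$. The condition that $\Pi$ be special therefore has rank at least
\[
\binom{n-2}{2}-\binom{n-s}{2}=\tfrac12(s-2)(2n-s-3).
\]
For $3\leq s\leq n$ and $n\geq8$, this exceeds $2(s-2)$, which is the dimension of the family of planes with the given $I$. By Remark \ref{rm:count}, outside a proper algebraic subset only the coordinate planes are special. Each vector of an adapted basis lies in two different special planes, and hence on a coordinate axis.
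\end{proof}

\begin{lemma}\label{lm:nondeg}
Let $n\geq8$. For $R\in\mathcal U$ outside a proper algebraic subset, the standard basis is non-degenerate.
\end{lemma}

\begin{proof}
Degeneracy means the vanishing of certain minors. The equations with indices in a given set of eight involve only unknowns and coefficients with indices in that set, and every triple lies in such a set. It is therefore enough to find one non-degenerate example with $n=8$.

Consider the two families of pairs
\[
\mathcal P=\{12,\,34,\,56,\,78\},\qquad\mathcal Q=\{13,\,24,\,57,\,68\}.
\]
We write $a'$ for the partner of $a$ in $\mathcal P$. Choose algebraically independent real numbers $\rho^i_P$, for $P\in\mathcal P\cup\mathcal Q$ and $i\notin P$. Put $r_P=\rho_P$ for $P\in\mathcal P$, $r_P=\varepsilon\rho_P$ for $P\in\mathcal Q$, and $r_P=0$ otherwise. In this proof, $C_P$ is formed with $\rho_P$. By algebraic independence,
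\begin{equation}\label{eq:two}
C_P(i;t,s)=C_Q(i;t,s)=0,\quad P\neq Q\quad\Longrightarrow\quad\Gamma_{t,is}=\Gamma_{s,it}=0 .
\end{equation}
Observe that $E(ij|klm)$ involves only pairs with one element in $\{i,j\}$ and the other in $\{k,l,m\}$.

Suppose that the system has a solution of norm one for every $\varepsilon>0$. As $\varepsilon\to0$, a subsequence of these solutions converges to a solution $\Gamma\neq0$ of the system with $\varepsilon=0$. We show that $\Gamma=0$.

\emph{Triples $\{a,a',b\}$.} Two pairs $P=\{j,j'\}\in\mathcal P$ are disjoint from such a triple. For each of them, $E(bj|aa'j')$ reads $C_P(b;a,a')=0$. By \eqref{eq:two},
\[
\Gamma_{a,ba'}=\Gamma_{a',ba}=0 .
\]
Now fix $b$, and list the three pairs of $\mathcal P$ not containing $b$ as $P_\mu=\{a_\mu,a'_\mu\}$, $\mu=1,2,3$. Put
\[
y_\mu=\Gamma_{b,a_\mu a'_\mu},\qquad d_{\mu\nu}=\rho^{a'_\mu}_{P_\nu}-\rho^{a_\mu}_{P_\nu}.
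\]
In view of the vanishing just proved, $E(a_\mu a_\nu|a'_\mu a'_\nu b)$ reduces to
\[
d_{\mu\nu}\,y_\mu+d_{\nu\mu}\,y_\nu=0 .
\]
These three equations have determinant $\pm(d_{12}d_{23}d_{31}+d_{21}d_{32}d_{13})\neq0$. So $y_\mu=0$, and all the unknowns attached to triples $\{a,a',b\}$ vanish.

\emph{The remaining triples.} Such a triple $T$ meets three pairs of $\mathcal P$ and misses the fourth, $P=\{j,j'\}$. For every ordering $(i,t,s)$ of $T$, equation $E(ij|tsj')$ gives
\begin{equation}\label{eq:CPz}
C_P(i;t,s)=0 .
\end{equation}
The pair $P$ lies in one of the halves $\{1,2,3,4\}$, $\{5,6,7,8\}$. Let $p$ be the unique element of $T$ in that half, and write $T=\{p,t,s\}$. There is $u\in P$ with $Q=\{p',u\}\in\mathcal Q$. The only pair of $\mathcal P\cup\mathcal Q$ occurring in $E(pp'|tsu)$ is $Q$. So for every $\varepsilon>0$ this equation is $\varepsilon\,C_Q(p;t,s)=0$, and $C_Q(p;t,s)=0$ also holds for the limit $\Gamma$. By \eqref{eq:two} and \eqref{eq:CPz}, $\Gamma_{t,ps}=\Gamma_{s,pt}=0$. Finally, $C_P(t;p,s)=0$ gives $\Gamma_{p,ts}=0$.

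Hence $\Gamma=0$, a contradiction. The basis is non-degenerate for some $\varepsilon>0$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{th:main}
Let $n\geq8$.
\begin{itemize}
\item[i)] All tensors of $\mathcal U$ outside a proper algebraic subset are regular.
\item[ii)] Let the curvature of $(M^n,g)$ be regular at a point $q_0$. Then $g$ has orthogonal coordinates near $q_0$ if and only if, at each point near $q_0$, the Weyl tensor satisfies \eqref{eq:DY} in some orthonormal basis. The coordinates are unique, up to their order and to changes $x^i\mapsto f^i(x^i)$.
\end{itemize}
No regularity in the point is required of the bases in \textup{ii)}.
\end{theorem}

\begin{proof}
Part i) follows from Lemmas \ref{lm:unique} and \ref{lm:nondeg}. In part ii), only sufficiency and uniqueness need a proof.

Let $e^0$ be an adapted basis at $q_0$. On the orthonormal frame bundle, consider the map $F$ whose components are the $R_{ijkl}$ with distinct indices. Its derivative at $e^0$ along the fibre is the map $\ell$ of \eqref{eq:ell}. This map is injective. Indeed, if $\ell(\delta)=0$, then $\Gamma_{t,is}=\delta_{is}$ solves \eqref{eq:B2}, so $\delta=0$ by non-degeneracy.

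Choose $\binom n2$ components of $F$ whose derivative along the fibre is invertible at $e^0$. By the implicit function theorem, near $e^0$ they vanish exactly on a smooth frame field $q\mapsto e(q)$.

The fibres of the frame bundle are compact, and $e^0$ is unique up to order and signs. So every adapted basis at a point $q$ near $q_0$ is close to $e^0$, after reordering and changing signs. It must then equal $e(q)$. Since adapted bases exist at all these points, $e(q)$ is a smooth adapted frame. It is non-degenerate near $q_0$, since this is an open condition.

Define an operator by $Ae_i=i\,e_i$. It is self-adjoint with simple spectrum, and $\mathcal R_A=0$ by Proposition \ref{pr:RA}. Proposition \ref{pr:B} gives $\mathcal H_A=0$, and Proposition \ref{pr:H} provides the orthogonal coordinates. Any other orthogonal coordinates define an adapted frame, and therefore have the same coordinate lines near $q_0$. This proves uniqueness.
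\end{proof}

\begin{corollary}
Let $n\geq8$, and let the smooth metric $g$ be a $C^2$-limit of metrics having orthogonal coordinates near every point. Then $g$ has orthogonal coordinates near every point at which its curvature is regular.
\end{corollary}

\begin{proof}
By compactness of $O(n)$, the existence of an adapted basis at a point passes to the limit. Apply Theorem \ref{th:main}.
\end{proof}

\subsection{A comparison with the classical theorems}
Haantjes's theorem decides whether a \emph{given} frame is tangent to a coordinate system, by a condition on the first derivatives of that frame. For a metric, no frame is given in advance. In Theorem \ref{th:main} the Weyl tensor determines the frame, and the Bianchi identity makes the differential condition automatic.

This use of the Bianchi identity has two well-known precedents. In dimension $n\geq4$, the vanishing of the Weyl tensor implies that of the Cotton tensor. In Thomas's theorem on hypersurfaces \cite{Tho}, the Gauss equation implies the Codazzi equation when the second fundamental form has rank at least four. As in Thomas's theorem, a non-degeneracy hypothesis is needed here.

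\begin{example}
On $\CC P^2$, choose an orthonormal basis such that
\[
c_{12}=c_{34}=c_{13}=c_{42}=c_{14}=c_{23}=1/\sqrt3 .
\]
By \eqref{eq:CP}, $R_{1234}=\kappa(c_{13}c_{24}-c_{14}c_{23}+2c_{12}c_{34})=0$, and likewise $R_{1342}=R_{1423}=0$. So the basis is adapted, as was observed in \cite{GM}. It follows that $\CC P^2\times\RR^{n-4}$ has an adapted basis at every point. By Theorem \ref{th:sym}, it has no orthogonal coordinates. Regularity therefore cannot be omitted from Theorem \ref{th:main}, in any dimension.
\end{example}

\subsection{An open problem}
The proofs of Lemmas \ref{lm:unique} and \ref{lm:nondeg} both require $n\geq8$. We do not know whether this bound is optimal.

\medskip
\noindent\textbf{Problem.} Find the least dimension in which the existence of adapted bases is generically sufficient for the existence of orthogonal coordinates.

\section{Appendix}

\subsection{The variation of an adapted basis}\label{ap:ell}
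For distinct $i,j,k,l$, the derivative of $R_{ijkl}$ is
\[
\sum_s\big(\delta_{is}R_{sjkl}+\delta_{js}R_{iskl}+\delta_{ks}R_{ijsl}+\delta_{ls}R_{ijks}\big).
\]
By \eqref{eq:DY}, only $s\in\{k,l\}$ contributes to the first two terms, and only $s\in\{i,j\}$ to the last two. The relevant components are
\begin{align*}
R_{kjkl}&=r^k_{jl},& R_{ljkl}&=-r^l_{jk},& R_{ikkl}&=-r^k_{il},& R_{ilkl}&=r^l_{ik},\\
R_{ijil}&=r^i_{jl},& R_{ijjl}&=-r^j_{il},& R_{ijki}&=-r^i_{jk},& R_{ijkj}&=r^j_{ik}.
\end{align*}
Substituting them and using the skew-symmetry of $\delta$, we obtain \eqref{eq:ell}.

\subsection{Irreducible algebras with elements of small rank}\label{ap:lie}
We complexify and extend the scalar product bilinearly. Recall that $[Y,a\wedge b]=Ya\wedge b+a\wedge Yb$. For $X\in\kk$, let $\pp_0\subset\pp_\CC$ be the kernel of $X$, and let $\kk_\mu\subset\kk_\CC$ be the eigenspace of $\ad X$ with eigenvalue $\mathrm i\mu$. Thus $\kk_{-\mu}=\overline{\kk_\mu}$.

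\begin{proof}[Proof of Lemma \ref{lm:rk2}]
Let $X\in\kk$ be the unit bivector of a plane. Choose $z$ with $Xz=\mathrm iz$ and $\langle z,\bar z\rangle=1$. Then $z\wedge\bar z\in\kk_\CC$ and
\[
\kk_\CC=\kk_0\oplus(z\wedge W)\oplus(\bar z\wedge\overline W)
\]
for a subspace $W\subset\pp_0$. The algebra $\kk_0$ preserves $\CC z$, $W$ and their conjugates. So $\spn(z,\bar z)+W+\overline W$ is invariant, and irreducibility gives $\pp_0=W+\overline W$.

For $u,v\in W$ we have
\[
[z\wedge u,\bar z\wedge\bar v]=u\wedge\bar v+\langle u,\bar v\rangle\,z\wedge\bar z,
\]
so $W\wedge\overline W\subset\kk_0$. Applying $u\wedge\bar v$ to $u'\in W$, we find $\langle u,u'\rangle\bar v\in W$. If $W$ is not isotropic, it follows that $W=\overline W=\pp_0$, and $\kk=\so(\pp)$. If $W$ is isotropic, put $L=\CC z\oplus\overline W$. Then $L$ is isotropic and $\pp_\CC=L\oplus\overline L$. The algebra $\kk_\CC$ preserves $L$ and contains $L\wedge\overline L$. Hence $\kk$ is the unitary algebra of the complex structure defined by $L$.
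\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:rk4}]
Choose $z,w$ with $Xz=\mathrm i\alpha z$, $Xw=\mathrm i\beta w$ and $\langle z,\bar z\rangle=\langle w,\bar w\rangle=1$. The positive weights of $\ad X$ on $\Lambda^2\pp_\CC$ are
\[
\alpha+\beta\ \text{ on } z\wedge w,\qquad\alpha\ \text{ on } z\wedge\pp_0,\qquad\beta\ \text{ on } w\wedge\pp_0,\qquad\alpha-\beta\ \text{ on } z\wedge\bar w .
\]
They are distinct, except that the last two coincide when $\alpha=2\beta$.

The bracket of $z\wedge w$ with its conjugate is a nonzero multiple of $\pi_1+\pi_2$. For $z\wedge\bar w$ we obtain $\pi_1-\pi_2$ instead. Either element, together with $X$, would give $\pi_1\in\kk$. Hence
\begin{equation}\label{eq:not}
z\wedge w\notin\kk_\CC,\qquad z\wedge\bar w\notin\kk_\CC .
\end{equation}
Write $\kk_\alpha=z\wedge W$ with $W\subset\pp_0$. The elements of $\kk_\beta$ have the form $w\wedge u+c\,z\wedge\bar w$, with $c=0$ unless $\alpha=2\beta$. Let $W'\subset\pp_0$ be the space of the vectors $u$ that occur. By \eqref{eq:not}, $\kk_\CC$ is the sum of $\kk_0$, $\kk_{\pm\alpha}$ and $\kk_{\pm\beta}$. The algebra $\kk_0$ preserves $\CC z$, $\CC w$, $W$, $W'$ and their conjugates. So these eight subspaces span an invariant subspace, and by irreducibility
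\begin{equation}\label{eq:span}
\pp_0=W+\overline W+W'+\overline{W'} .
\end{equation}

Suppose that $c=0$ for all elements of $\kk_\beta$. For $u\in W$ and $u'\in W'$ we have
\[
[z\wedge u,w\wedge u']=\langle u,u'\rangle\,z\wedge w,\qquad[z\wedge u,\bar w\wedge\bar u']=\langle u,\bar u'\rangle\,z\wedge\bar w .
\]
By \eqref{eq:not}, $W$ is orthogonal to $W'+\overline{W'}$. Then $\spn(z,\bar z)+W+\overline W$ is a proper invariant subspace, stable under conjugation. This is impossible.

Therefore $\alpha=2\beta$, and $\kk_\beta$ contains an element $E=z\wedge\bar w+w\wedge u_0$. If $w\wedge u\in\kk_\beta$, then $[E,w\wedge u]=-z\wedge u$, so $u\in W$. It follows that $W'\subset W+\CC u_0$. Put $k=\dim W$. By \eqref{eq:span}, $\dim\pp\leq2k+6$. Finally, since $\dim\kk_\beta\geq1$,
\[
-\tr_\pp X^2-\tr_\kk(\ad X)^2\geq10\beta^2+2\beta^2(4k+1)=2\beta^2(4k+6)\geq2\beta^2\dim\pp .\qedhere
\]
\end{proof}

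\end{document}
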